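\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Real roots near the unit circle via sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_n$ be a random polynomial with $n+1$ i.i.d.\ real coefficients of mean zero and variance one. Michelen proved that the moduli of the real roots of $f_n$, viewed at scale $1/n$ around $1$, converge to a point process that is not Poisson, and that there is a real root within $O_\delta(1/n)$ of $1$ with probability at least $1-\delta$. We give a short proof that reads all three assertions off the signs of $f_n$ at finitely many points. Its main tools are the finite-dimensional central limit theorem, Rolle's theorem and the formula for the probability that two Gaussians have the same sign.
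\end{abstract}

\maketitle

\section{Introduction}

This note concerns the set $R_n$ of real roots of
$$f_n(z)=\sum_{k=0}^n \eps_k z^k\,,$$
where the coefficients are real and i.i.d.\ with $\E\eps_1=0$ and $\E\eps_1^2=1$.

Early work on $R_n$ was about its size. Kac \cite{kac} showed that $\E|R_n|\sim\frac{2}{\pi}\log n$ for Gaussian coefficients. Erd\H{o}s and Offord \cite{EO} treated random signs by comparing roots with sign changes, and Ibragimov and Maslova \cite{IM} extended that method to general coefficients. Turning to the location of the roots, Shepp and Vanderbei \cite{SV} conjectured in the Gaussian case that the real roots closest to the unit circle lie at distance of order $1/n$ from it, and that they are asymptotically Poisson at this scale. Michelen \cite{michelen} proved the first prediction and disproved the second.

\begin{theorem}[Michelen]\label{th:main}
Suppose the $\eps_k$ are i.i.d.\ with mean zero and variance one. Then the point process
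$$\xi_n:=\sum_{r\in R_n}\delta_{n(|r|-1)}$$
converges in distribution, and its limit is not a Poisson process. Moreover, for every $\delta>0$ there is an $M>0$ such that, for all large $n$,
$$\P\big(R_n\cap[1-M/n,1+M/n]\neq\emptyset\big)\geq 1-\delta\,.$$
\end{theorem}

Our purpose is to give a simpler proof. The argument in \cite{michelen} first establishes a functional limit theorem for the rescaled polynomial and two of its derivatives. It passes to the zeros by bounding several kinds of exceptional events, and it excludes a Poisson limit using the two-point Kac--Rice formula and Raikov's theorem.

For the convergence statement there is a shorter route through complex analysis. Iksanov, Kabluchko and Marynych \cite{IKM} used it for real roots of trigonometric polynomials. Michelen and Yakir \cite{MY} used it for the complex roots of $f_n$, on the way to convergence of correlation measures, and noted that it applies to real roots too. One proves tightness in the space of entire functions, then applies Hurwitz's theorem and the continuous mapping theorem. For real zeros one must also show that the limiting function has no multiple zeros. The other two assertions of Theorem \ref{th:main} then still need their own proofs.

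The proof below uses no functional limit theorem, complex analysis or Kac--Rice formula. One estimate gives both the convergence of the zeros and their simplicity in the limit. One identity gives both the root near $1$ and the failure of the Poisson property.

\subsection{Overview and Organization}

We treat positive and negative roots together through the functions
$$g_n^{\pm}(x):=n^{-1/2}f_n\big(\pm(1+x/n)\big)\,.$$
In Section \ref{sec:near-1} we check that their values at finitely many points converge to those of two independent Gaussian processes $g^\pm$. Sheppard's formula \cite{sheppard} gives the correlations of the limiting signs, and a second moment bound produces a root near $1$. The rescaling, the limiting process and the idea of sampling it along a geometric progression are from \cite{michelen}. We write the limit as a Wiener integral, as in \cite{IKM,MY}.

In Section \ref{sec:zeros} we show that, outside an event of small probability, the signs on a fine grid determine the number of zeros in every cell. This is the method of \cite{EO,IM}. Lemmas \ref{lem:rolle} and \ref{lem:bad}, including the exponent $4/3$, are a simple case of the Ibragimov--Maslova argument as presented by Flasche \cite[Section 2]{flasche}, and a related bound is one of the steps in \cite{michelen}. Since our grid does not depend on $n$, the central limit theorem supplies all the anti-concentration we need, and convergence of the zeros follows from convergence of the signs.

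The main departure from \cite{michelen} is in Section \ref{sec:not-Poisson}, where we use parity in place of repulsion. The signs at the ends of an interval determine the parity of the number of zeros inside. Sheppard's formula therefore gives the law of this parity exactly, as is well known in the study of zero crossings \cite{mcfadden,BMS}. The bias of the parity turns out to be exponentially small in $x$ on $(-x,x]$, but only polynomially small on each half. The counts in the two halves thus cannot be independent.

\subsection{Notation}

Point processes are random locally finite counting measures on $\R$, with the vague topology. We set $\xi_n=0$ if $f_n\equiv0$, an event of probability $\P(\eps_1=0)^{n+1}\to0$. The function $\sgn$ takes values in $\{-1,0,1\}$. Constants implicit in $O_M(\cdot)$ depend only on $M$.

\section{A root near $1$}\label{sec:near-1}

Let $W^+$ and $W^-$ be independent standard Brownian motions, and define
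$$g^\pm(x):=\int_0^1e^{xt}\,dW^\pm_t=e^xW^\pm_1-\int_0^1xe^{xt}\,W_t^\pm\,dt\,.$$
The second expression shows that $g^\pm$ is smooth, with second derivative $\int_0^1t^2e^{xt}\,dW_t^\pm$. The processes $g^+$ and $g^-$ are independent, centered and Gaussian, with
$$\E\, g^\pm(x)g^\pm(y)=K(x+y)\,,\qquad K(s):=\int_0^1e^{st}\,dt=\frac{e^s-1}{s}\,,$$
where $K(0)=1$. In particular, for each fixed $x$ we have $g^\pm(x)\neq0$ almost surely.

\begin{lemma}\label{lem:clt}
For fixed $x_1,\dots,x_m\in\R$, the vector $(g_n^+(x_i),g_n^-(x_i))_{i\leq m}$ converges in distribution to $(g^+(x_i),g^-(x_i))_{i\leq m}$. The same holds for the corresponding vectors of signs.
\end{lemma}

\begin{proof}
The vector has the form $n^{-1/2}\sum_{k=0}^n\eps_kv_{n,k}$, where the $v_{n,k}\in\R^{2m}$ are deterministic and bounded uniformly in $n$ and $k\leq n$. Lindeberg's condition therefore follows from $\E[\eps_1^2\,;\,|\eps_1|>\eta\sqrt n]\to0$ for each $\eta>0$. By the multivariate Lindeberg--Feller theorem \cite[Proposition 2.27]{vdV}, it remains to check that the covariances converge. With $q=(1+x/n)(1+y/n)$ we have
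\begin{align*}
\E\, g_n^\pm(x)g_n^\pm(y)&=\frac1n\sum_{k=0}^nq^k=\frac1n\sum_{k=0}^ne^{(x+y)k/n}+o(1)\to K(x+y)\,,\\
\E\, g_n^+(x)g_n^-(y)&=\frac1n\sum_{k=0}^n(-q)^k=\frac{1-(-q)^{n+1}}{n(1+q)}\to0\,.
\end{align*}
The signs converge because the coordinates of the limit are almost surely nonzero.
\end{proof}

Denote the correlations of the values and of the signs of $g^\pm$ by
$$\rho(x,y):=\frac{K(x+y)}{\sqrt{K(2x)K(2y)}}\,,\qquad c(x,y):=\E\big[\sgn g^\pm(x)\,\sgn g^\pm(y)\big]\,.$$

\begin{lemma}[Sheppard's formula]\label{lem:sheppard}
We have $c=\frac2\pi\arcsin\rho$, and so $0<\frac2\pi\rho\leq c\leq\rho$.
\end{lemma}

\begin{proof}
Two standard Gaussians with correlation $\rho$ can be realized as the inner products of a standard Gaussian vector in $\R^2$ with two unit vectors at angle $\theta=\arccos\rho$. By rotation invariance their signs differ with probability $\theta/\pi$. Hence $c=1-2\theta/\pi=\frac2\pi\arcsin\rho$. The inequalities hold because $0<\rho\leq1$.
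\end{proof}

This is already enough to find a root.

\begin{lemma}\label{lem:root}
For every integer $k\geq1$,
$$\liminf_{n\to\infty}\P\big(R_n\cap[1-4^k/n,1]\neq\emptyset\big)\geq1-\frac{12}{k}\,.$$
\end{lemma}

\begin{proof}
For $s\geq1$ we have $\frac1{2s}\leq K(-s)\leq\frac1s$. So for $1\leq x\leq y$,
$$c(-x,-y)\leq\rho(-x,-y)\leq\frac{4\sqrt{xy}}{x+y}\leq4\sqrt{x/y}\,.$$
The sum $S=\sum_{j=1}^k\sgn g^+(-4^j)$ thus satisfies
$$\P(|S|=k)\leq\frac{\E S^2}{k^2}\leq\frac4{k^2}\sum_{i,j=1}^k2^{-|i-j|}\leq\frac{12}k\,.$$
By Lemma \ref{lem:clt}, the probability that $g_n^+$ takes both a positive and a negative value on $\{-4,-4^2,\dots,-4^k\}$ tends to $\P(|S|<k)$. On that event $f_n$ has a root in $[1-4^k/n,1]$.
\end{proof}

\section{Convergence of zeros}\label{sec:zeros}

Let $\xi(A)$ be the number of zeros of $g^+$ in $A$ plus the number of zeros of $g^-$ in $A$. For $A\subset(-n,\infty)$ and $f_n\not\equiv0$, the same count for $g_n^+$ and $g_n^-$ is $\xi_n(A)$. We will compare both counts with counts of sign changes.

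Call an interval $(a,b]$ \emph{good} for a smooth function $u$ if
$$|u(a)|>(b-a)\int_a^b|u''(x)|\,dx\,,$$
and \emph{bad} otherwise.

\begin{lemma}\label{lem:rolle}
Let $(a,b]$ be good for $u$. If $\sgn u(a)\neq\sgn u(b)$, then $u$ has exactly one zero in $(a,b]$, and it is simple. Otherwise $u$ has no zero there.
\end{lemma}

\begin{proof}
Suppose $u$ has two zeros or a multiple zero in $[a,b]$. By Rolle's theorem $u'$ vanishes somewhere in $[a,b]$, so $|u'|\leq\int_a^b|u''|$ throughout $[a,b]$. Integrating from a zero of $u$ gives $|u(a)|\leq(b-a)\int_a^b|u''|$, a contradiction. Hence $u$ has at most one zero in $[a,b]$, and any zero is simple. Since $u(a)\neq0$, such a zero exists exactly when $\sgn u(a)\neq\sgn u(b)$.
\end{proof}

\begin{lemma}\label{lem:bad}
Fix a partition of $(-M,M]$ into finitely many cells $(a,b]$ of length at most $h$. Let $B_n$ be the event that some cell is bad for $g_n^+$ or $g_n^-$, and let $B$ be the event that some cell is bad for $g^+$ or $g^-$. Then
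$$\P(B)+\limsup_{n\to\infty}\P(B_n)=O_M(h^{1/3})\,.$$
\end{lemma}

\begin{proof}
Let $|x|\leq M$. In the second derivative of $g_n^\pm$ at $x$, the coefficient of $\eps_k/\sqrt n$ vanishes for $k\leq1$ and otherwise has modulus
$$\frac{k(k-1)}{n^2}\,|1+x/n|^{k-2}\leq e^M\,.$$
Likewise $t^2e^{xt}\leq e^M$ for $t\in[0,1]$. So $\E\, u''(x)^2\leq2e^{2M}$ whenever $u$ is one of $g_n^\pm$ or $g^\pm$. For a cell $(a,b]$ of length $\ell$, Cauchy--Schwarz gives $\E(\int_a^b|u''|)^2\leq2e^{2M}\ell^2$, and by Markov's inequality
\begin{align*}
\P\big((a,b]\text{ is bad for }u\big)&\leq\P\big(|u(a)|\leq\ell^{4/3}\big)+\P\Big(\int_a^b|u''|\geq\ell^{1/3}\Big)\\
&\leq\P\big(|u(a)|\leq\ell^{4/3}\big)+2e^{2M}\ell^{4/3}\,.
\end{align*}
The Gaussian $g^\pm(a)$ has variance $K(2a)\geq e^{-2M}$, so Lemma \ref{lem:clt} gives
$$\lim_{n\to\infty}\P\big(|g_n^\pm(a)|\leq\ell^{4/3}\big)=\P\big(|g^\pm(a)|\leq\ell^{4/3}\big)\leq e^M\ell^{4/3}\,.$$
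Now sum over the cells, using $\sum\ell^{4/3}\leq2Mh^{1/3}$.
\end{proof}

Recall that point processes on $\R$ converge in distribution provided that their counts in any finite family of bounded intervals $(a,b]$ converge jointly in distribution to those of the limit. This holds because a continuous test function of compact support is a uniform limit of step functions; see \cite[Theorem 4.2]{kallenberg}.

\begin{corollary}\label{cor:conv}
Almost surely the real zeros of $g^+$ and $g^-$ are simple and $\xi$ is locally finite. Moreover, $\xi_n\to\xi$ in distribution.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rolle}, outside $B$ the zeros of $g^\pm$ in $(-M,M]$ are simple and finite in number. Letting $h\to0$ and then $M\to\infty$ proves the first claim.

Now fix bounded intervals $I_1,\dots,I_m$ of the form $(a,b]$, and choose $M$ so that they lie in $(-M,M]$. Given $h>0$, take a partition as in Lemma \ref{lem:bad} in which every $I_j$ is a union of cells. Set $X_n=(\xi_n(I_j))_{j\leq m}$ and $X=(\xi(I_j))_{j\leq m}$. Let $Y_n$ be the vector whose $j$th coordinate is
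$$\sum_{\sigma\in\{+,-\}}\#\big\{\text{cells }(a,b]\subset I_j\;:\;\sgn g_n^\sigma(a)\neq\sgn g_n^\sigma(b)\big\}\,,$$
and define $Y$ in the same way from $g^\pm$. Since $Y_n$ is a fixed function of finitely many signs, Lemma \ref{lem:clt} shows that $Y_n\to Y$ in distribution. By Lemma \ref{lem:rolle}, $X=Y$ outside $B$, and $X_n=Y_n$ outside $B_n$ once $n>M$. Hence for each $v\in\Z^m$,
$$\limsup_{n\to\infty}|\P(X_n=v)-\P(X=v)|\leq\P(B)+\limsup_{n\to\infty}\P(B_n)=O_M(h^{1/3})\,.$$
The left side does not depend on $h$, so it is zero.
\end{proof}

\begin{remark}
The limit does not depend on how coincident points are counted. Multiplicities play no role, since outside $B_n$ all zeros of $g_n^\pm$ in $(-M,M]$ are simple. One may also merge the points coming from roots $r$ and $-r$. Indeed, outside $B_n$ a common zero of $g_n^+$ and $g_n^-$ in $(-M,M]$ forces both to change sign across one cell. The limiting probability of this is at most the probability that $g^+$ and $g^-$ have zeros in $[-M,M]$ within $h$ of each other. That probability tends to $0$ with $h$, because by independence $g^-$ is almost surely nonzero at each zero of $g^+$.
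\end{remark}

\section{The limit is not Poisson}\label{sec:not-Poisson}

\begin{lemma}\label{lem:not-poisson}
For all large $x$, the counts $\xi((-x,0])$ and $\xi((0,x])$ are dependent. In particular, $\xi$ is not a Poisson process of any intensity.
\end{lemma}

\begin{proof}
Fix $a<b$. Almost surely $g^\pm$ is nonzero at $a$ and $b$ and changes sign at each of its zeros, so
$$(-1)^{\xi((a,b])}=\sgn\big(g^+(a)g^+(b)\big)\,\sgn\big(g^-(a)g^-(b)\big)\,.$$
Since $g^+$ and $g^-$ are independent, we get $\E(-1)^{\xi((a,b])}=c(a,b)^2$.

If the two counts are independent, then this identity and $c>0$ give
\begin{equation}\label{eq:mult}
c(-x,x)=c(-x,0)\,c(0,x)\,.
\end{equation}
By Lemma \ref{lem:sheppard}, this implies $\rho(-x,x)\geq\frac4{\pi^2}\rho(-x,0)\rho(0,x)$. But the formula for $K$ gives
$$\rho(-x,x)=\frac{x}{\sinh x}\qquad\text{and}\qquad\rho(-x,0)\,\rho(0,x)=\frac{2\tanh(x/2)}{x}\,.$$
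The first quantity decays exponentially and the second is asymptotic to $2/x$. So \eqref{eq:mult} fails for all large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Corollary \ref{cor:conv} gives $\xi_n\to\xi$, and $\xi$ is not Poisson by Lemma \ref{lem:not-poisson}. For the last assertion, apply Lemma \ref{lem:root} with $k>12/\delta$ and take $M=4^k$.
\end{proof}

\begin{remark}
Two further statements from \cite{michelen} also follow. First, the count of $\xi$ in some interval does not have a Poisson law. A Poisson variable $N$ satisfies $\E(-1)^N=e^{-2\E N}$, so if all interval counts were Poisson, additivity of the mean would again give \eqref{eq:mult}. Second, the scale $1/n$ is sharp. We have $\P(\xi_n((-\eta,\eta])>0)\to\P(\xi((-\eta,\eta])>0)$, and the limit tends to $0$ with $\eta$ because $g^\pm(0)\neq0$ almost surely.
\end{remark}

\end{document}
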